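\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Global attractors of inflation with dilaton-coupled vector fields in Bianchi universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late-time state of Bianchi universes containing an inflaton and any number of Maxwell fields with inflaton-dependent kinetic couplings. The initial data need not be small, diagonal, axisymmetric or purely electric. For the Kaluza-Klein inspired model with an inverse power-law potential, the isotropic point attracts every expanding solution of types I--VIII. We find the coupling threshold above which the rescaled spatial metric can fail to converge. For exponential potentials and couplings, in a parameter range that includes all accelerating fixed points, every expanding type-I solution approaches a power-law state. This state is given in closed form by the three largest couplings carried by linearly independent fields. The result proves the global behavior proposed by Yamamoto, Watanabe and Soda, gives a precise form of their minimum-hair conjecture, and yields a necessary and sufficient condition for isotropization. Convergence extends to asymptotically exponential models in types I--VIII when the slope obeys $\lambda^2<6/7$.
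\end{abstract}

\maketitle

\section{Introduction}

Inflation is expected to erase the anisotropy of the initial state. Wald proved this for Bianchi types I--VIII with a cosmological constant \cite{Wald}. His theorem was extended to exponential potentials by Kitada and Maeda \cite{KM}, and to inverse power laws and similar potentials by Rendall \cite{Rendall}. In these theorems the additional matter does not interact directly with the inflaton.

Kaluza-Klein (KK) reduction produces such an interaction, a term $f^2(\phi)F_{\mu\nu}F^{\mu\nu}$. Watanabe, Kanno and Soda found, by slow-roll and numerical arguments, that it can sustain a shear proportional to the slow-roll parameter \cite{WKS}. For exponential $V$ and $f$ there is an exact anisotropic solution \cite{KSW}, which is linearly stable, also in several axisymmetric curved geometries \cite{HMT}. General slow-roll bounds on the shear are given in Ref.~\cite{MS}. Recently, Wattanakumpolkij et al.\ \cite{source} combined a KK inspired coupling with an inverse power-law potential. For one electric field in an axisymmetric type-I universe, they used a center manifold to show that an isotropic fixed point is locally stable.

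Several vector fields give much richer dynamics, since they rotate relative to one another and the metric is no longer diagonal. Yamamoto, Watanabe and Soda \cite{YWS} proved linear stability of isotropic inflation with three or more equal couplings, and argued that it attracts generic solutions. For unequal couplings they observed an anisotropic final state numerically. They proposed the cosmic minimum-hair conjecture, according to which inflation makes the anisotropy as small as it can be (see also Ref.~\cite{review}). Power-law solutions with three orthogonal fields and their local stability were studied in Ref.~\cite{ND}. To our knowledge, global convergence has not been proved for these models.

Here we prove it, and we identify the limit from the initial data. Theorem~\ref{T1} treats exponential and asymptotically exponential potentials. Theorem~\ref{T2} treats slow-roll potentials and contains the global version of the result of Ref.~\cite{source}.

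Our main tool is a monotone function. Its general shape, a squared linear function of the velocities divided by a product of densities, is familiar in Bianchi cosmology \cite{WE,HU}, and monotone functions have given global results for a $p$-form field with a fluid \cite{Normann}. The new step is to build the function on a moving flag of subspaces selected by the couplings, and to show that Hubble friction always dominates the rotation of this flag. The use of a flag is suggested by Kempf's instability theory \cite{Kempf}. Related convexity ideas for isotropic multi-exponential cosmologies appear in Ref.~\cite{STT}.

Section II specifies the model. Section III contains the dynamical system, its fixed points, and the theorems with their proofs. Section IV discusses the consequences.

\section{Vector-inflaton model in Bianchi universes}

We set $M_p=1$ and consider
\begin{equation}
S=\int d^4x\sqrt{-g}\Big[\frac R2-\frac12(\partial\phi)^2-V(\phi)-\frac14\sum_{m=1}^N f_m^2(\phi)F^{(m)}_{\mu\nu}F^{(m)\mu\nu}\Big].
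\end{equation}
The functions $V$ and $f_m$ are smooth and positive on $(\phi_0,\infty)$, where $\phi_0\geq-\infty$. We assume $V_\phi<0$, with $V\to\infty$ as $\phi\to\phi_0$ and $V\to0$ as $\phi\to\infty$.

A \emph{solution} will mean a spatially homogeneous solution of Bianchi type I--VIII whose mean expansion rate $H=\dot\alpha$ is initially positive. For these types the spatial scalar curvature satisfies ${}^3R\leq0$ \cite{Wald}. We work in a Fermi-propagated invariant orthonormal frame.

Each Maxwell field supplies two vectors in $\mathbb R^3$, each with its own coupling:
\begin{equation}
w=\frac{f_mE_m}{\sqrt2H},\quad g=-\frac{f_{m,\phi}}{f_m};\qquad\qquad
w=\frac{f_mB_m}{\sqrt2H},\quad g=\frac{f_{m,\phi}}{f_m}.
\end{equation}
We list these pairs as $(w_i,g_i)$, $i=1,\dots,2N$, and put $\lambda=-V_\phi/V$. Two behaviors as $\phi\to\infty$ are considered.
\begin{itemize}
\item \emph{Asymptotically exponential models:} $\lambda$ has a finite positive limit, and the $g_i$ have finite limits.
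\item \emph{Slow-roll models:} $\lambda\to0$, the ratio $\lambda_\phi/\lambda$ stays bounded, and $\lambda g_i\to\kappa_i\in\mathbb R$.
\end{itemize}
The model of Ref.~\cite{source} has $V=V_0\phi^{-n}$ with $n>0$, and constant $g_i$. It is a slow-roll model with $\kappa_i=0$.

\section{Dynamical system analysis and global stability}

A prime denotes $d/d\alpha$. Let $\Sigma$ be the shear matrix divided by $H$, and let $C$ be the tensor of spatial structure constants of the frame divided by $H$. Define
\begin{equation}
X=\phi',\quad U=\frac V{H^2},\quad M=\sum_iw_iw_i^T,\quad \omega=\tr M,\quad K=-\frac{{}^3R}{2H^2},\quad \eps=-\frac{H'}H .
\end{equation}
With $|\Sigma|^2=\tr\Sigma^2$, the Friedmann and Raychaudhuri equations read
\begin{equation}\label{con}
3=\tfrac12(X^2+|\Sigma|^2)+U+\omega+K,\qquad
\eps=\tfrac12(X^2+|\Sigma|^2)+\tfrac23\omega+\tfrac13K .
\end{equation}
The remaining orthonormal-frame evolution equations \cite{WE,YWS} become
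\begin{align}
X'&=-(3-\eps)X+\lambda U-2\sum_ig_i|w_i|^2,\label{eX}\\
\Sigma'&=-(3-\eps)\Sigma-2\big(M-\tfrac13\omega I\big)+O(|C|^2),\label{eS}\\
w_i'&=(\eps-2+g_iX+\Sigma)w_i+O(|C|\sqrt\omega),\label{ew}\\
U'&=(2\eps-\lambda X)U.\label{eU}
\end{align}
The two $O$-terms are the trace-free spatial Ricci tensor and the curl terms of Maxwell's equations. Also $0\leq K=O(|C|^2)$. The momentum and Gauss constraints only restrict the data and will not be needed.

In type I we have $C=0$ and $3-\eps=U+\omega/3$. Each $w_i$ is then a positive multiple of a solution of the single linear equation $z'=\Sigma z$. Hence the dimension spanned by any subfamily of the $w_i$ is conserved.

We now describe the fixed points for constant $\lambda>0$ and constant $g_i$. For $j=1,2,3$, let $\gamma_j$ be the largest $g>0$ such that
\begin{equation}\label{gamma}
\dim\operatorname{span}\{w_i:\ g_i\geq g\}\geq j,
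\end{equation}
and let $\gamma_j=0$ if there is no such $g$. Thus $\gamma_1\geq\gamma_2\geq\gamma_3\geq0$. If the vectors with the three largest couplings are independent and these couplings are positive, then $\gamma$ simply lists them. Define the \emph{level} $\ell$ by
\begin{equation}\label{level}
\frac\lambda2\Big(\ell+\frac\lambda2\Big)-1=\sum_{j=1}^3\gamma_j\max(\gamma_j-\ell,0).
\end{equation}
The left side increases strictly with $\ell$ and the right side does not increase. So the root is unique, and it is nondecreasing in each $\gamma_j$. Explicitly,
\begin{equation}\label{ellk}
\ell=\max_{0\leq k\leq3}\ell_k,\qquad
\ell_k=\frac{1-\lambda^2/4+\sum_{j\leq k}\gamma_j^2}{\lambda/2+\sum_{j\leq k}\gamma_j}.
\end{equation}
Put $G_j=\max(\gamma_j,\ell)$ and $\bar G=(G_1+G_2+G_3)/3$, and set
\begin{equation}\label{fp}
\begin{gathered}
X_*=\frac{2}{\bar G+\lambda/2},\qquad \eps_*=\frac{\lambda X_*}2,\qquad \sigma_j=(\bar G-G_j)X_*,\\
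U_*=\tfrac12(3-\eps_*)\big(\ell+\tfrac\lambda2\big)X_*,\qquad
\omega_j=\tfrac12(3-\eps_*)(G_j-\ell)X_* .
\end{gathered}
\end{equation}
As checked in Sec.~\ref{sexp}, these values give a fixed point with $\Sigma=\operatorname{diag}(\sigma_j)$ and $M=\operatorname{diag}(\omega_j)$. Its scale factors are $t^{(1+\sigma_j)/\eps_*}$. The four possible forms are listed in Table~\ref{tab1}; they are known from Refs.~\cite{KSW,YWS,ND}.

We work under the condition $\ell>0$, which is equivalent to
\begin{equation}\label{range}
\lambda^2<4(1+\gamma_1^2+\gamma_2^2+\gamma_3^2).
\end{equation}
It holds for every $\lambda<2$. It also holds whenever $\eps_*<1$: if $\ell\leq0$, then $G_j=\gamma_j<\lambda/2$ for all $j$, and so $\eps_*>1$.

\begin{table}[h]
\setlength{\tabcolsep}{7pt}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Point & Condition & $(G_1,G_2,G_3)$ & Expansion\\
\hline
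$F_0$ & $\gamma_1\leq\ell_0=2/\lambda-\lambda/2$ & $(\ell_0,\ell_0,\ell_0)$ & isotropic\\
$F_1$ & $\gamma_2\leq\ell_1<\gamma_1$ & $(\gamma_1,\ell_1,\ell_1)$ & anisotropic, axisymmetric\\
$F_2$ & $\gamma_3\leq\ell_2<\gamma_2$ & $(\gamma_1,\gamma_2,\ell_2)$ & anisotropic\\
$F_3$ & $\ell_3<\gamma_3$ & $(\gamma_1,\gamma_2,\gamma_3)$ & isotropic iff $\gamma_1=\gamma_3$\\
\hline
\end{tabular}
\caption{Fixed points. At $F_k$ the surviving vector fields span $k$ dimensions.}
\label{tab1}
\end{table}

\begin{theorem}\label{T1}
Consider a solution of an asymptotically exponential model, and use the limiting values of $\lambda$ and $g_i$ in (\ref{gamma})--(\ref{range}). Assume one of the following.
\begin{itemize}
\item[(a)] The type is I, $\lambda$ and the $g_i$ are constant, and the initial triple $\gamma$ satisfies (\ref{range}).
\item[(b)] The type is I and $\lambda<2$.
\item[(c)] The type is any of I--VIII and $\lambda^2<6/7$.
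\end{itemize}
Then the solution exists for all future time and $(X,\eps,U)\to(X_*,\eps_*,U_*)$. The eigenvalues of $\Sigma$ tend to the $\sigma_j$, and those of $M$ tend to the $\omega_j$.

In cases (a) and (b), these limits are given by (\ref{fp}) with the triple $\gamma$ of the initial data. In case (c), $C$ decays exponentially, and the limits are given by (\ref{fp}) for one of the finitely many triples that (\ref{gamma}) can produce.
\end{theorem}

\begin{theorem}\label{T2}
Every solution of a slow-roll model exists for all future time and satisfies $U\to3$ and $X,\Sigma,w_i,C\to0$. There is a number $\kappa\in\{2\}\cup\{\kappa_i:\kappa_i>2\}$ such that
\begin{equation}\label{sr}
\frac X\lambda\to\frac2\kappa,\qquad \frac\eps{\lambda^2}\to\frac1\kappa,\qquad
\frac\omega{\lambda^2}\to\frac{3(\kappa-2)}{2\kappa^2}.
\end{equation}
In type I, $\kappa$ is the largest of $2$ and the $\kappa_i$ with $w_i\neq0$. Moreover:
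\begin{itemize}
\item[(i)] If all $\kappa_i<2$, then $\omega$, $\Sigma$ and $C$ decay exponentially in $\alpha$. The spatial metric divided by $e^{2\alpha}$ converges to a positive definite limit.
\item[(ii)] Let the type be I and $\kappa>2$. Suppose that the nonzero $w_i$ with $\kappa_i=\kappa$ share the same function $g_i(\phi)$. Let $\Pi$ be the orthogonal projection onto their span, and $d$ its rank. Then
\begin{equation}\label{equi}
\frac\Sigma\eps+\Big(1-\frac2\kappa\Big)\Big(\frac\Pi d-\frac I3\Big)\to0 .
\end{equation}
If $d<3$, the rescaled spatial metric degenerates.
\end{itemize}
\end{theorem}

For $d=1$, Eq.~(\ref{equi}) is the relation found in Ref.~\cite{WKS}, now established for arbitrary type-I data.

We use two general tools. The first is Barbalat's lemma: if a function converges and its derivative is uniformly continuous, the derivative tends to zero. The second concerns a bounded solution of $\xi'=\mathcal F(\xi)+o(1)$ with $\mathcal F$ smooth. Such a solution is an asymptotic pseudotrajectory of the flow $\Phi$ of $\mathcal F$. Its limit set $\Lambda$ is therefore nonempty, compact and $\Phi$-invariant. Furthermore, if a nonempty relatively open set $W\subset\Lambda$ satisfies $\Phi_\tau(\overline W)\subset W$ for some $\tau>0$, then $W=\Lambda$ (Ref.~\cite{Benaim}, Lemma 5.2, Proposition 5.3 and Theorem 5.7). We need the following consequence.

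\begin{lemma}\label{Llimit}
Let $\mathcal O\subset\Lambda$ be nonempty, relatively open and invariant. Let $L:\mathcal O\to[0,\infty)$ be continuous with compact sublevel sets. Suppose that $L$ is nonincreasing and tends to zero along every forward orbit in $\mathcal O$. Then $\mathcal O=\Lambda$ and $L=0$ on $\Lambda$.
\end{lemma}

\noindent\emph{Proof.} For $c>0$, the set $W=\{L<c\}$ is nonempty and open, and $\overline W\subset\{L\leq c\}$. By Dini's theorem, $L\circ\Phi_\tau\to0$ uniformly on this compact set. Hence $\Phi_\tau(\overline W)\subset W$ for large $\tau$, so $W=\Lambda$. This holds for every $c>0$. \hfill$\square$

\subsection{Global existence and decay of curvature}

\begin{lemma}\label{Lap}
In either class of models, every solution exists for all future time, with $\alpha\to\infty$, $H\to0$ and $\phi\to\infty$. If $\lambda_\infty$ is the limit of $\lambda$, then
\begin{equation}\label{Ulow}
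\liminf U\geq3-\tfrac32\lambda_\infty^2,\qquad\text{and in type I}\qquad \liminf U\geq3-\tfrac34\lambda_\infty^2 .
\end{equation}
If $\lambda_\infty^2<6/7$, then $C$ decays exponentially in $\alpha$.
\end{lemma}

\noindent\emph{Proof.} By (\ref{con}), $3H^2\geq V>0$ and $0\leq\eps\leq3$. So $H$ is positive and nonincreasing, and $\phi$ stays above some value greater than $\phi_0$. The constraint bounds $\dot\phi$, the shear, $f_mE_m$ and $f_mB_m$. The frame and its structure constants obey linear equations with bounded coefficients. This gives global existence, and $\dot H\geq-3H^2$ gives $\alpha\to\infty$.

Suppose that $H$ had a positive limit. Then $\eps$ is integrable in $\alpha$, and so are $\omega$ and $3-U\leq3\eps$. Since $U'$ is bounded, $U\to3$. Thus $V$ has a positive limit, and $\phi$ tends to a finite value, at which $\lambda>0$. Now integrate (\ref{eX}). The integral of $\lambda U$ diverges while all other terms stay bounded, which is impossible. Hence $H\to0$, $V\to0$ and $\phi\to\infty$.

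From $\lambda X\leq\eps+\lambda^2/2$ we get $(\ln U)'\geq\eps-\lambda^2/2$. Also $\eps\geq(3-U)/3$ in general, and $\eps\geq2(3-U)/3$ in type I. Comparison with a logistic equation gives (\ref{Ulow}).

Finally, at a given time take an eigenbasis of $\Sigma$, with eigenvalues $\Sigma_a$. In it,
\[
(C^c{}_{ab})'=(\eps-1+\Sigma_c-\Sigma_a-\Sigma_b)C^c{}_{ab}.
\]
For $a\neq b$, the shear combination equals $2\Sigma_c$, $-\Sigma_a$ or $-\Sigma_b$. It is therefore at most $\sqrt{8/3}\,|\Sigma|$. If $C\neq0$, we use $2\eps\geq X^2+|\Sigma|^2$ and complete two squares:
\begin{equation}
\big(\ln(|C|U^{-7/3})\big)'\leq-1-\tfrac{11}6(X^2+|\Sigma|^2)+\tfrac73\lambda X+\sqrt{\tfrac83}\,|\Sigma|\leq-\tfrac7{66}(6-7\lambda^2).
\end{equation}
Since $U\leq3$, the last claim follows. \hfill$\square$

\subsection{Exponential potential: proof of Theorem \ref{T1}(a)}\label{sexp}

\emph{Identities at the fixed point.} Let $\omega_*=\sum_j\omega_j$ and $D_*=U_*+\omega_*$. Since $\ell>0$, we have $\eps_*<2$ and $U_*>0$. The definitions (\ref{fp}) give
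\begin{equation}\label{id1}
3-\eps_*=U_*+\tfrac13\omega_*,\qquad
(3-\eps_*)\sigma_j=-2\big(\omega_j-\tfrac13\omega_*\big),\qquad
\sigma_j=2-\eps_*-G_jX_* .
\end{equation}
The right side of (\ref{level}) equals $\sum_jG_j(G_j-\ell)$. Hence $G$ determines $\ell$, and (\ref{level}) is equivalent to
\begin{equation}\label{id2}
(3-\eps_*)X_*=\lambda U_*-2\sum_jG_j\omega_j .
\end{equation}
Combining these identities,
\[
(3-\eps_*)\Big(X_*^2+\sum_j\sigma_j^2\Big)=2\eps_*D_*-4\omega_*=(3-\eps_*)(6-2D_*).
\]
This is the constraint (\ref{con}), so (\ref{fp}) is indeed a fixed point.

Equation (\ref{level}) also gives $G_1(G_1-\ell)<(\ell+\lambda/2)\lambda/2$, and hence $G_1-\ell<\lambda/2$. Two inequalities follow:
\begin{equation}\label{gap}
\sigma_3-\sigma_1<\eps_*,\qquad
\nu:=3-\eps_*-(\sigma_3-\sigma_1)=\frac{X_*}2\Big(\frac\lambda2-G_1+G_2+3G_3\Big)>0 .
\end{equation}

\emph{The moving flag.} Choose an initial basis $z_1,z_2,z_3$ in which $z_j$ is one of the $w_i$ with $g_i=\gamma_j$ whenever $\gamma_j>0$. This is possible by (\ref{gamma}). Transport the basis by $z'=\Sigma z$, and let $e_1,e_2,e_3$ be its Gram--Schmidt orthonormalization. At all times,
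\begin{equation}\label{flag}
g_i>\gamma_j\quad\Longrightarrow\quad w_i\in\operatorname{span}(e_1,\dots,e_{j-1}).
\end{equation}
Indeed, the vectors with coupling at least $g_i$ span a space of some dimension $r<j$, and $z_1,\dots,z_r$ is a basis of that space.

Write $\Sigma_{jr}=e_j\cdot\Sigma e_r$. Differentiating the Gram--Schmidt relations gives
\begin{equation}\label{GS}
e_j'=\sum_{r>j}\Sigma_{jr}e_r-\sum_{r<j}\Sigma_{jr}e_r,\qquad
\big(\ln|z_1\wedge\dots\wedge z_j|\big)'=\sum_{r\leq j}\Sigma_{rr}.
\end{equation}
Set $\Sigma_*=\sum_j\sigma_je_je_j^T$ and
\[
v=(X,\Sigma),\qquad v_*=(X_*,\Sigma_*),\qquad \delta=v-v_*,\qquad D=U+\omega,
\]
with the inner product $v\cdot v_*=XX_*+\tr(\Sigma\Sigma_*)$. Then $2D=6-|v|^2$ and $2D_*=6-|v_*|^2$.

\emph{The monotone function.} Its first ingredient is $P=6-v\cdot v_*$, which satisfies $0<6-\sqrt6|v_*|\leq P\leq12$. Equations (\ref{eX}), (\ref{eS}) and (\ref{GS}) give
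\[
P'=(3-\eps)(6-P)-2\eps_*U+2\sum_iw_i\cdot(g_iX_*+\Sigma_*)w_i+\mathcal T,\qquad
\mathcal T=2\sum_{j<r}(\sigma_r-\sigma_j)\Sigma_{jr}^2 .
\]
Using $6(3-\eps)=6U+2\omega$ and the last identity in (\ref{id1}), we obtain
\begin{equation}\label{dP}
P'=-(3-\eps)P+2(3-\eps_*)D-2\mathcal R+\mathcal T,\qquad
\mathcal R=X_*\sum_{i,j}(G_j-g_i)(w_i\cdot e_j)^2 .
\end{equation}
Every term of $\mathcal R$ is nonnegative, by (\ref{flag}). The term $\mathcal T$ comes from the rotation of the flag and obeys $\mathcal T\leq(\sigma_3-\sigma_1)|\delta|^2$.

For the second ingredient, put $\theta_0=U_*/D_*$, $\theta_j=\omega_j/D_*$ for $j=1,2,3$, and $\theta_4=0$. These weights sum to one, and $\theta_1\geq\theta_2\geq\theta_3\geq0$. Define
\begin{equation}
\Xi=U^{\theta_0}\prod_{\substack{1\leq j\leq3\\ \theta_j>\theta_{j+1}}}\Delta_j^{\,\theta_j-\theta_{j+1}},\qquad
\Delta_j=\sum|w_{i_1}\wedge\dots\wedge w_{i_j}|^2 .
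\end{equation}
The sum runs over the $j$-element sets of indices whose couplings, with multiplicity, are $G_1,\dots,G_j$.

If $\theta_j>\theta_{j+1}$, then $G_r=\gamma_r$ for $r\leq j$, and either $j=3$ or $\gamma_j>\gamma_{j+1}$. By (\ref{flag}), every wedge in $\Delta_j$ is then a multiple of $z_1\wedge\dots\wedge z_j$, and at least one is nonzero. Consequently
\[
(\ln\Delta_j)'=2\sum_{r\leq j}(\eps-2+G_rX+\Sigma_{rr}).
\]
Together with (\ref{eU}), (\ref{id1}) and (\ref{id2}), this gives
\begin{equation}\label{dXi}
(\ln\Xi)'=2\eps-\frac{4\omega_*+(3-\eps_*)\,v\cdot v_*}{D_*}=-2(3-\eps)+\frac{(3-\eps_*)P}{D_*}.
\end{equation}

Now let $Z=P^2/\Xi$. From $P=2D_*-\delta\cdot v_*$ and $2D=2D_*-2\delta\cdot v_*-|\delta|^2$ we have
\[
P^2-4DD_*=(\delta\cdot v_*)^2+2D_*|\delta|^2 .
\]
Therefore (\ref{dP}) and (\ref{dXi}) yield
\begin{equation}\label{mono}
(\ln Z)'=-\frac1P\Big[\frac{3-\eps_*}{D_*}(P^2-4DD_*)+4\mathcal R-2\mathcal T\Big]
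\leq-\frac2P\big(\nu|\delta|^2+2\mathcal R\big),
\end{equation}
where $\nu>0$ by (\ref{gap}).

\emph{Convergence.} Since $\Xi$ is bounded above and $P$ is bounded away from zero, $\ln Z$ is bounded below. It therefore converges, and $|\delta|^2+\mathcal R$ is integrable. The variables, including the $e_j$, obey a polynomial system on a bounded set, so all their derivatives are bounded. Barbalat's lemma gives $\delta\to0$ and $\mathcal R\to0$.

It follows that $P\to2D_*$ and that $\ln\Xi$ converges. Barbalat's lemma applied to (\ref{dXi}) gives $\eps\to\eps_*$. Since $U+\omega\to D_*$ and $U+\omega/3\to3-\eps_*$, we get $U\to U_*$ and $\omega\to\omega_*$. The components $\Sigma_{jr}$ converge, so their derivatives tend to zero, and $e_j'\to0$ by (\ref{GS}). Equation (\ref{eS}) then gives
\begin{equation}\label{Mlim}
M-\sum_j\omega_je_je_j^T\to0 .
\end{equation}
This proves case (a). \hfill$\square$

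We shall also need the limit of $Z$. By (\ref{flag}) and $\mathcal R\to0$, we have $w_i\cdot e_r\to0$ unless $g_i=G_r$. For $j$ with $\theta_j>\theta_{j+1}$, expand $\det(e_r\cdot Me_s)_{r,s\leq j}$ by the Cauchy--Binet formula. The terms with couplings $G_1,\dots,G_j$ add up to $\Delta_j$, and all others tend to zero. By (\ref{Mlim}), $\Delta_j\to\omega_1\cdots\omega_j$. Thus $Z$ tends to a positive number $Z_*$ that depends on the solution only through $G$.

\subsection{Varying slopes and spatial curvature: proof of Theorem \ref{T1}(b),(c)}

By Lemma~\ref{Lap}, the bounded variables $(X,\Sigma,w_i,U)$ solve the type-I system with constant coefficients, up to an error $o(1)$. On their limit set $\Lambda$ we have $U>0$. Since $\lambda<2$, the analysis of Sec.~\ref{sexp} applies to every orbit in $\Lambda$.

The functions $\gamma_j$ on $\Lambda$ take finitely many values and are constant on orbits. They are lower semicontinuous, because linear independence is an open condition. The same holds for the $G_j$, which are nondecreasing in $\gamma$. Choose a triple $G$ attained on $\Lambda$ with the largest $\bar G$, and let $\mathcal O\subset\Lambda$ be the set where it is attained. Then $\mathcal O$ is relatively open and invariant.

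The function $\Xi$ built from this $G$ is continuous on $\Lambda$. The matrix $\Sigma_*$ is a fixed linear combination of $I$ and the projections onto $\operatorname{span}\{w_i:g_i\geq G_j\}$, for those $j<3$ with $G_j>G_{j+1}$. These spans have constant dimension on $\mathcal O$. Hence $L=\ln(Z/Z_*)$ is continuous on $\mathcal O$, and by Sec.~\ref{sexp} it decreases to zero along orbits.

On a sublevel set of $L$, the function $\Xi$ has a positive lower bound. At any limit point of that set we thus have $\Xi>0$, which forces $\gamma_j\geq G_j$ whenever $G_j>\ell$. By monotonicity of (\ref{level}), the triple of this point is at least $G$ in each component. By maximality it equals $G$, so the point lies in $\mathcal O$. The sublevel sets are therefore compact.

Lemma~\ref{Llimit} now gives $\mathcal O=\Lambda$ and $Z=Z_*$ on $\Lambda$. By (\ref{mono}), $\delta=0$ on $\Lambda$. Equations (\ref{dXi}) and (\ref{eS}) then give $\eps=\eps_*$, $U=U_*$ and $M=\sum_j\omega_je_je_j^T$ there. This proves convergence in both cases.

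It remains to identify $G$ in type I. Let $\gamma^0$ be the conserved triple of the solution, and let $k$ be the number of indices with $G_j>\ell$. Lower semicontinuity gives $\gamma_j^0\geq G_j$ for $j\leq k$.

If $\gamma_j^0>0$, take $j$ independent vectors $w_i$ with limiting couplings $\gamma^0_1,\dots,\gamma_j^0$. The trace of $\Sigma$ on their span is at least the sum of its $j$ smallest eigenvalues. So the norm of their wedge product has logarithmic derivative at least
\[
\sum_{r\leq j}(\eps_*-2+\gamma_r^0X_*+\sigma_r)-o(1)=X_*\sum_{r\leq j}(\gamma_r^0-G_r)-o(1).
\]
The wedge is bounded, so $\sum_{r\leq j}(\gamma_r^0-G_r)\leq0$. Taking $j=k$ gives $\gamma_r^0=G_r$ for $r\leq k$. If $k<3$, then either $\gamma^0_{k+1}=0$ or we may take $j=k+1$; in both cases $\gamma_{k+1}^0\leq\ell$. Hence $\ell$ solves (\ref{level}) for $\gamma^0$, and $G_j=\max(\gamma^0_j,\ell)$. \hfill$\square$

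\subsection{Inverse power-law and other slow-roll potentials: proof of Theorem \ref{T2}}

Lemma~\ref{Lap} gives $Q:=3-U\to0$, so $X$, $\Sigma$, $w_i$ and $\eps$ tend to zero. Then $(\ln\lambda)'=(\lambda_\phi/\lambda)X\to0$. Since $C$ decays exponentially, $C/\lambda^2\to0$. The inequality $(\ln U)'\geq Q/3-\lambda^2/2$ gives
\[
(Q/\lambda^2)'\leq-(1+o(1))\,Q/\lambda^2+\tfrac32 .
\]
Thus $x=X/\lambda$ and $y_i=|w_i|^2/\lambda^2$ are bounded. They satisfy
\begin{equation}\label{xy}
x'=3-3x-2\sum_i\kappa_iy_i+o(1),\qquad y_i'=2(\kappa_ix-2)y_i+o(1).
\end{equation}

Let $\Lambda$ be their limit set. Let $\kappa$ be the largest of $2$ and those $\kappa_i$ for which $y_i$ does not vanish identically on $\Lambda$. Put
\[
y=\sum_{\kappa_i=\kappa}y_i,\qquad x_*=\frac2\kappa,\qquad y_*=\frac{3(1-x_*)}{2\kappa}.
\]
If $\kappa>2$, define on $\mathcal O=\Lambda\cap\{y>0\}$ the function
\begin{equation}
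L=\tfrac12(x-x_*)^2+\sum_iy_i-y_*-y_*\ln(y/y_*).
\end{equation}
If $\kappa=2$, omit the last two terms and take $\mathcal O=\Lambda$. In both cases $L\geq0$ has compact sublevel sets, and along the limiting flow
\[
L'=-3(x-x_*)^2-2x_*\sum_i(\kappa-\kappa_i)y_i\leq0 .
\]
On an invariant set where $L'=0$, we have $x=x_*$ and $y_i=0$ for $\kappa_i\neq\kappa$. Then $x'=0$ gives $y=y_*$. By LaSalle's principle, $L\to0$ along orbits. Lemma~\ref{Llimit} shows that the original solution obeys $x\to x_*$, $y\to y_*$, and $y_i\to0$ for $\kappa_i\neq\kappa$.

The rescaled shear $\mathcal S=\Sigma/\lambda^2$ satisfies
\begin{equation}\label{resS}
\mathcal S'=-(3+o(1))\mathcal S-2\lambda^{-2}\big(M-\tfrac13\omega I\big)+o(1),
\end{equation}
so it is bounded. By (\ref{con}), $\eps/\lambda^2\to x_*^2/2+2y_*/3=1/\kappa$. This proves (\ref{sr}).

In type I, a vanishing $w_i$ stays zero. A nonzero $w_i$ has $(\ln y_i)'\to4(\kappa_i/\kappa-1)$, and boundedness of $y_i$ forces $\kappa_i\leq\kappa$. This identifies $\kappa$.

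\emph{Part (i).} Here $\kappa=2$ and $g_iX\to\kappa_i$. Equation (\ref{ew}) gives $\omega'\leq(2\max_i\kappa_i-4+o(1))\,\omega$, so $\omega$ decays exponentially. By (\ref{eS}), so does $\Sigma$. The coframe divided by $e^\alpha$ obeys $z'=\Sigma z$ with $\Sigma$ integrable, and therefore converges to an invertible limit.

\emph{Part (ii).} Let $\tilde M=\lambda^{-2}\sum_{\kappa_i=\kappa}w_iw_i^T$. Since the nonzero vectors in this sum share one coupling function $g$,
\[
\tilde M'=2b\tilde M+\Sigma\tilde M+\tilde M\Sigma,\qquad b=\eps-2+gX-(\ln\lambda)'\to0 .
\]
Thus $\tilde M'\to0$. Also $\lambda^{-2}M-\tilde M\to0$ and $\tr\tilde M=y\to y_*>0$. By (\ref{resS}), the matrix $A=\mathcal S+\frac23(\tilde M-\frac13yI)$ obeys $A'=-3A+o(1)$, so $A\to0$. With $\hat M=\tilde M/y$, this reads
\begin{equation}\label{slave}
\mathcal S=-\tfrac23y_*\big(\hat M-\tfrac13I\big)+o(1).
\end{equation}

Let $J\in(0,1]$ be the ratio of the geometric mean to the arithmetic mean of the $d$ nonzero eigenvalues of $\tilde M$. The scalar $b$ cancels from its evolution, and
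\begin{equation}
(\ln J)'=2\tr\big[\Sigma(\Pi/d-\hat M)\big]=\lambda^2\Big(\tfrac43y_*\,|\hat M-\Pi/d|^2+o(1)\Big).
\end{equation}
Moreover $\int\lambda^2d\alpha=\infty$, because $(\ln V)'=-\lambda^2x$ and $V\to0$. For each $\eta>0$, the quantity $|\hat M-\Pi/d|$ has a positive lower bound on $\{J\leq1-\eta\}$. So $J$ eventually exceeds $1-\eta$ and stays above it. Hence $J\to1$ and $\hat M-\Pi/d\to0$. Equations (\ref{slave}) and (\ref{sr}) now give (\ref{equi}).

The range of $\Pi$ is a fixed comoving subspace. In the rescaled metric, its volume element has logarithmic derivative
\[
\tr(\Pi\Sigma)=-\big[(1-2/\kappa)(1-d/3)+o(1)\big]\eps .
\]
Since $H\to0$, we have $\int\eps\,d\alpha=\infty$. For $d<3$ this volume element therefore tends to zero. \hfill$\square$

\subsection{Summary table: final states}

Table~\ref{tab2} collects the results. Each row applies to all expanding initial data that meet the stated conditions.

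\begin{table}[h]
\setlength{\tabcolsep}{6pt}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|l|}
\hline
Model & Types & Final state\\
\hline
Exponential, condition (\ref{range}) & I & $F_k$, fixed by the initial $\gamma$\\
Asymptotically exponential, $\lambda<2$ & I & $F_k$, fixed by the initial $\gamma$\\
Asymptotically exponential, $\lambda^2<6/7$ & I--VIII & one of finitely many $F_k$\\
Slow roll, any $\kappa_i$ & I--VIII & Eq.~(\ref{sr})\\
Slow roll, all $\kappa_i<2$ (includes KK) & I--VIII & isotropic, rescaled metric converges\\
Slow roll, as in Theorem \ref{T2}(ii) & I & Eq.~(\ref{equi}), degenerate if $d<3$\\
\hline
\end{tabular}
\caption{Global late-time behavior.}
\label{tab2}
\end{table}

\section{Discussion and conclusion}

\emph{The KK inspired model.} The point $U=3$, $X=\Sigma=\lambda=0$ is point E of Ref.~\cite{source}. By Theorem~\ref{T2} it attracts every expanding solution of types I--VIII, for every $n>0$ and any number of electric and magnetic fields with constant couplings. Integrating $X\sim n/\phi$ with $3H^2\sim V$ gives
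\[
\phi^2\sim2n\alpha,\qquad \eps\sim\frac n{4\alpha},\qquad
\alpha\sim\frac1{2n}\Big[n(n+4)\sqrt{V_0/12}\;t\Big]^{4/(n+4)} .
\]
This is intermediate inflation, as in the uncoupled case \cite{Rendall}, and it never ends.

Convergence to E does not by itself imply that the geometry settles. With the same potential, take one nonzero electric field in type I and $f=e^{-c\phi^2/n}$ with $c\geq0$, so that its coupling is $\kappa_i=2c$. Every such solution tends to E. The rescaled metric converges for $c<1$ and degenerates for $c>1$.

\emph{Criterion for isotropization.} In cases (a) and (b) of Theorem~\ref{T1}, $\Sigma\to0$ exactly when $G_1=G_3$, that is, when
\begin{equation}
\gamma_1\leq\frac2\lambda-\frac\lambda2\qquad\text{or}\qquad\gamma_1=\gamma_2=\gamma_3 .
\end{equation}
The second alternative proves the global isotropization for equal couplings proposed in Ref.~\cite{YWS}. It suffices that the initial fields span three dimensions. For a single field above the threshold, the solution of Ref.~\cite{KSW} attracts all type-I data in which that field is nonzero.

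The unequal-coupling example of Ref.~\cite{YWS} has, in our normalization, $\lambda=2$ and couplings $2.6$, $2.5$, $2.4$. Whether its final anisotropic plateau persists was left unproved there. For every linearly independent triple of initial fields, Theorem~\ref{T1}(a) gives the point $F_3$, with $\eps_*=4/7$ and $(\sigma_j)=(-2/35,\,0,\,2/35)$.

\emph{A sharp bound on the hair.} By (\ref{gap}), every solution covered by Theorem~\ref{T1} has principal expansion rates obeying
\begin{equation}
\lim\frac{H_{\max}-H_{\min}}{\eps H}=\frac{2(G_1-G_3)}\lambda<1 .
\end{equation}
The constant $1$ is optimal. For one field, (\ref{ellk}) gives $\gamma_1-\ell\to\lambda/2$ as $\gamma_1\to\infty$.

\emph{The minimum-hair conjecture.} Fix the final values $X_*$ and $\eps_*$, and consider any shear eigenvalues $\tau_j$ with $\sum_j\tau_j=0$. By (\ref{ew}), a field with coupling $\gamma_j$ along the $j$-th axis does not grow relative to $H$ exactly when
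\[
\tau_j\leq2-\eps_*-\gamma_jX_* .
\]
Among all triples satisfying these three inequalities, $(\sigma_j)$ is the unique minimizer of $\sum_j\tau_j^2$. Indeed, it satisfies them by (\ref{id1}), with equality whenever $G_j>\ell$. Hence
\[
\sum_j\sigma_j(\tau_j-\sigma_j)=-X_*\sum_j(G_j-\ell)(\tau_j-\sigma_j)\geq0 ,
\]
and so $|\tau|^2\geq|\sigma|^2+|\tau-\sigma|^2$. In this precise sense the conjecture holds: the universe keeps the least shear that prevents the vector fields from growing.

Reference \cite{YWS} also suggested that each transition between fixed points lowers the anisotropy. This stronger statement is false, even between anisotropic inflationary points. Take $\lambda^2<2$ and two electric fields with constant couplings. Fix $g_1>\ell_0$, and choose $g_2$ between $\ell_0$ and the level of the triple $(g_1,0,0)$.

At the point $F_1$ supported by $w_2$, the linearized equation for $w_1$ decouples and has the positive eigenvalues $(g_1-G_j)X_*$. The unstable manifold therefore contains orbits with $w_1\neq0$. By Theorem~\ref{T1}, they approach the state $F_1$ of coupling $g_1$, whose shear is nonzero and independent of $g_2$. The shear at their starting point tends to zero as $g_2\downarrow\ell_0$. For $g_2$ close to $\ell_0$, the transition thus increases the anisotropy.

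\emph{Scope.} All results concern homogeneous solutions of types I--VIII. In the curved types we prove convergence to one of finitely many states, but we do not identify that state from the initial data when more than one is available. The bound $\lambda^2<6/7$ is needed only for the decay of curvature, and we do not claim that it is optimal. Extending it to $\lambda^2<2$, the range known without coupled vector fields \cite{KM}, remains open.

\end{document}
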